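\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\FI}{\mathbf{FI}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\Cech}{\check{\mathrm{C}}}
\newcommand{\lw}[1]{{\textstyle\bigwedge^{#1}}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
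\DeclareMathOperator{\reg}{reg}

\title[Linear regularity bounds]{Linear regularity bounds for modules over\\ free twisted commutative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be the twisted commutative algebra freely generated by $d$ elements of degree one over an arbitrary commutative ring. We bound the regularity of any $A$-module by a linear function of the degrees occurring in the first $d+1$ terms of its resolution, and show that $d$ terms do not suffice. In particular, finitely generated $\FI_d$-modules over a noetherian ring have finite regularity. In characteristic zero we give a bound that is attained up to the additive constant $d^2$. This answers three questions of Sam and Snowden.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Fix a commutative ring $\bk$, and let $A$ be the twisted commutative algebra over $\bk$ freely generated by $d$ elements of degree one. When $\bk=\bC$, an $A$-module is a $\GL_\infty$-equivariant module over $\Sym(\bC^d\otimes\bC^\infty)$. For general $\bk$, it is a representation of the category $\FI_d$. Free resolutions over $A$ are typically infinite, and we ask how much of one must be known in order to control all of it. Write $t_i(M)$ for the top degree of $\Tor_i^A(M,\bk)$, and put
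\[
\tau_i(M)=\max_{j\le i}t_j(M),\qquad \reg(M)=\sup_i\,(t_i(M)-i).
\]

In characteristic zero, Sam and Snowden proved that finitely generated modules have finite regularity, first for $d=1$ \cite[Corollary~6.3.4]{SS1} and then for all $d$ \cite{SS2}. For $d=1$, Church and Ellenberg \cite{CE} obtained the bound $t_i-i\le t_0+t_1-1$ for $i\ge1$, over any ring and without finite generation. For $d\ge2$, the best result we know of is \cite[Theorem~1.1]{SS3}: in characteristic zero, $\reg(M)$ is bounded by an unspecified function of the $t_i(M)$ with $i\le\lfloor d^2/4\rfloor+1$. That paper asks whether this range is optimal, whether an explicit bound can be given, and whether the theorem holds in positive characteristic, where even finiteness of regularity was open. (The bounds of Gan and Ta \cite{GT} concern a different category, the product $\FI^m$.)

\subsection{Statement of results}

We answer these three questions. Modules need not be finitely generated unless we say so.
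\begin{enumerate}[1.]
\item Over any ring, $\reg(M)\le\gamma_d\cdot\max(1,t_0(M),\dots,t_d(M))$ for an explicit constant $\gamma_d$ depending only on $d$ (Theorem~\ref{thm:main}).
\item Over a noetherian ring, every finitely generated module has finite regularity (Corollary~\ref{cor:finite}).
\item Over any field, $\reg(M)$ is not bounded by a function of $t_0(M),\dots,t_{d-1}(M)$ (Proposition~\ref{prop:terms}). So the optimal number of terms is $d+1$, which is smaller than the number in \cite{SS3} once $d\ge4$.
\item If $\bk$ contains $\bQ$, then (Theorem~\ref{thm:char0})
\[
\reg(M)\le t_0(M)+\tau_1(M)+\cdots+\tau_d(M)+\tbinom d2,
\]
and the torsion submodule of $M$ has degree at most $\sum_{i=0}^d(t_i(M)-i)$.
\item There are modules of arbitrarily large regularity that attain the second bound in result~4 exactly, and the first up to the additive constant $d^2$ (Proposition~\ref{prop:sharp}).
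\end{enumerate}
The constant $\gamma_d$ is large, and we do not know whether result~4 holds over $\bZ$ (Question~\ref{ques}). For $d=1$, the regularity bound of \cite{CE} remains the better one.

\subsection{Analogy with $\bZ[x_1,\dots,x_d]$}

Over $R=\bZ[x_1,\dots,x_d]$, the first $d+1$ terms of a resolution control the rest because the \v Cech complex has length $d$. To use this, we attach to an $A$-module a graded $R$-module, whose degree $w$ piece is the space of $S_w$-coinvariants in the $w$th shift. This functor is not exact outside characteristic zero, but it takes free modules to free modules. That is enough for the argument of Gruson, Lazarsfeld and Peskine \cite{GLP}, which extracts vanishing from a complex that is exact only away from the origin. Inverting a variable lowers $d$ by one, which sets up an induction. We pass from the localizations back to the module by a tower modeled on the nilpotent completions of Bousfield and Kan \cite{BK}.

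\subsection{Roadmap}

Part~1 proves results 1 and 2. Part~2 proves the others, and can be read directly after \S\ref{sec:bg}.

\subsection{Notation}

We put $[n]=\{1,\dots,n\}$ and $\sup\varnothing=-\infty$. Complexes are indexed homologically, and their homology is assumed to be bounded below. Left derived functors are denoted $\rL G$, with homology $\rL_pG$.

\section{Background}\label{sec:bg}

\subsection{The category $\FI_d$}

The objects of $\FI_d$ are finite sets. A morphism $T\to S$ is an injection together with a coloring of the complement of its image by $[d]$. A {\bf module} is a functor from $\FI_d$ to $\bk$-modules. Its {\bf degree} $\deg(M)$ is the supremum of the $|S|$ with $M(S)\ne0$. Let $E$ be the free $\bk$-module with basis $x_1,\dots,x_d$. We think of $x_i$ as the operation of adding a point of color $i$.

Put $P_T=\bk[\Hom(T,-)]$. A module is {\bf free} if it is a direct sum of $P_T$'s, and a {\bf free complex} is a bounded below complex of free modules. Let $\Tor_0(M)(S)$ be the quotient of $M(S)$ by the images of all morphisms from smaller sets. Write $\Tor_j$ for the derived functors of $\Tor_0$, applied to modules or to complexes. For a complex $C$ we put $t_j(C)=\deg\Tor_j(C)$, and define $\tau_j(C)$ and $\reg(C)$ as in the introduction, with $j$ ranging over $\bZ$.

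\subsection{Koszul complexes and resolutions}\label{ss:koszul}

Let $E'\subset E$ be spanned by some of the $x_i$. Let $E'M\subset M$ be spanned by the images of the morphisms that use one of these colors. Disjoint union makes the additive envelope of $\bk\FI_d$ a symmetric monoidal category. It contains a complex $K=[E'\otimes\varnothing\to *]$ in degrees $1$ and $0$, where $*$ is a point. Applying $M$ to $K^{\otimes S}$ gives the {\bf Koszul complex}, whose $p$th term is
\[
\bigoplus_{T\subset S,\ |T|=p}(E')^{\otimes T}\otimes M(S\setminus T).
\]
For $d=1$ this is the complex used in \cite{CE}. It is exact in $M$ and has $\rH_0=(M/E'M)(S)$. For $M=P_T$ it is a direct sum, over injections $T\to S$, of tensor powers of $[E'\to E]$, and so it has no higher homology. It therefore computes the left derived functors of $M\mapsto(M/E'M)(S)$.

Taking $E'=E$, we see that $\Tor_j$ commutes with products of complexes, and that
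\begin{equation}\label{eq:deg}
t_p(M)\le\deg(M)+p.
\end{equation}
We also see that $\Tor_j(M)$ depends only on the underlying abelian groups. We may thus take $\bk=\bZ$ in Part~1, and $\bk=\bQ$ in \S\ref{sec:char0}.

If $\rH_q(C)=0$ for all $q<j$, then $\Tor_j(C)=\Tor_0(\rH_j(C))$. In that case $\rH_j(C)$ is generated in degree $\le t_j(C)$, and in particular it vanishes if $\Tor_j(C)$ does.

\begin{lemma}\label{lem:res}
Suppose $t_j(C)\le c_j$ for all $j$, where the $c_j\in\bZ\cup\{\pm\infty\}$ are weakly increasing. Then $C$ is quasi-isomorphic to a free complex $F$ with $F_j$ generated in degree $\le c_j$.
\end{lemma}

\begin{proof}
Suppose that $F_{<j}\to C$ has been constructed, and that its cone $C'$ has no homology below degree $j$. The exact sequence $\Tor_j(C)\to\Tor_j(C')\to\Tor_{j-1}(F_{<j})$ shows that $\rH_j(C')$ is generated in degree $\le c_j$. Take $F_j$ to be a free module on these generators.
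\end{proof}

Call an additive functor $G$ {\bf tame} if, for every $c$, it preserves the class of free modules generated in degree $\le c$. Quasi-isomorphic free complexes are homotopy equivalent. So if $G$ is tame and $F$ is a free complex, the lemma gives $\tau_j(GF)\le\tau_j(F)$ and $\reg(GF)\le\reg(F)$.

\part{Arbitrary coefficients}

\section{Shifts and localization}\label{sec:shift}

This section introduces the functors used in the proof. In \S\ref{ss:inf} we show that inverting one color lowers $d$. In \S\ref{ss:sym} we attach a graded $R$-module to each module, and in \S\ref{ss:cech} we study its \v Cech complex.

\subsection{The infinite shift}\label{ss:inf}

Put $(\Sigma^wM)(S)=M([w]\sqcup S)$. Sorting morphisms by the preimage $J$ of $[w]$ gives
\begin{equation}\label{eq:shift}
\Sigma^wP_T=\bigoplus_{J\subset T}\ \bigoplus_{f\colon J\hookrightarrow[w]}E^{\otimes([w]\setminus f(J))}\otimes P_{T\setminus J}.
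\end{equation}
Adding the point $w+1$ with color $i$ defines a map $x_i\colon\Sigma^wM\to\Sigma^{w+1}M$. Let $\Sigma_i^\infty M$ be the colimit along these maps. The functors $\Sigma^w$ and $\Sigma_i^\infty$ are exact, and are tame by \eqref{eq:shift}. The functor $\Sigma_i^\infty$ kills modules of finite degree.

\begin{proposition}\label{prop:local}
The $\FI_{d-1}$-module $N=\Sigma_i^\infty M/x_i\Sigma_i^\infty M$ satisfies $\tau_j(N)\le\tau_j(M)$ for all $j$, and $\reg(N)=\reg(\Sigma_i^\infty M)$.
\end{proposition}

\begin{proof}
We first show that the higher derived functors of $M\mapsto M/x_iM$ vanish on $\Sigma_i^\infty M$. (Compare Nagpal's shift theorem \cite{Na}.) Let $K=[\varnothing\to*]$ be the complex of \S\ref{ss:koszul} for $E'=\bZ x_i$, and let $\varphi=\mathrm{id}\otimes x_i\colon K\to K\otimes*$. Let $h\colon K_0\to(K\otimes*)_1$ be the identity map of $*$. Then $\varphi-(h\partial+\partial h)$ vanishes in degree $1$. Hence $\varphi^{\otimes S}$ is homotopic to a map that vanishes in all positive degrees. Applying $\Sigma^wM$, we find that $\Sigma^wM\to\Sigma^{w+|S|}M$ induces zero on the higher Koszul homology at $S$. The claim follows on taking the colimit.

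Now let $F\to M$ be a free resolution with $F_j$ generated in degree $\le\tau_j(M)$. By the claim, $\Sigma_i^\infty F/x_i\Sigma_i^\infty F$ is a free resolution of $N$ over $\FI_{d-1}$. Its $j$th term is generated in degree $\le\tau_j(M)$. Applying $\Tor_0$ to it gives the same complex as applying $\Tor_0$ to $\Sigma_i^\infty F$. Both statements follow.
\end{proof}

\subsection{Symmetric shifts}\label{ss:sym}

Put $\Theta^wM=(\Sigma^wM)_{S_w}$ and $\Theta M=\bigoplus_{w\ge0}\Theta^wM$. The maps $x_i$ commute on coinvariants, so $\Theta M$ is a graded module over $R=\bZ[x_1,\dots,x_d]$. By \eqref{eq:shift},
\begin{equation}\label{eq:theta}
\Theta P_T=\bigoplus_{J\subset T}R(-|J|)\otimes P_{T\setminus J}.
\end{equation}
For $I\subset[d]$, let $\Theta_I^wM$ be the degree $w$ piece of the localization of $\Theta M$ at the $x_i$ with $i\in I$. The functors $\Theta^w$ and $\Theta_I^w$ are right exact and tame, and they commute with all $\Sigma^a$ and $\Sigma_i^\infty$.

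\begin{lemma}\label{lem:retract}
Let $i\in I$. The map $M\to\Theta^0_{\{i\}}M$ acquires a natural left inverse after applying $\Theta_I^w$. Moreover, $\Theta_I^wM$ is naturally a retract of $\Theta_I^w\Sigma_i^\infty M$.
\end{lemma}

\begin{proof}
The inclusions $S_a\times S_b\subset S_{a+b}$ give maps $\Theta^a\Theta^bM\to\Theta^{a+b}M$. The resulting map $\Theta\Theta M\to\Theta M$ carries both actions of $R$ on the source to the action on the target. It therefore localizes to a map $\Theta_I^w\Theta^0_{\{i\}}M\to\Theta_I^wM$, which is the left inverse. For the second statement, note that $M\to\Theta^0_{\{i\}}M$ factors through $\Sigma_i^\infty M$, by means of the maps $\Sigma^aM\to\Theta^aM\xrightarrow{x_i^{-a}}\Theta^0_{\{i\}}M$.
\end{proof}

\begin{lemma}\label{lem:prod}
The functor $\rL\Theta^w$ commutes with products of complexes whose homology is uniformly bounded below.
\end{lemma}

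\begin{proof}
Since $\Theta^w$ commutes with shifts, it suffices to evaluate at $\varnothing$. We have $(\Theta^wM)(\varnothing)=X\otimes_{\FI_d}M$, where $X(T)=\bZ[\Hom(T,[w])]_{S_w}$. The contravariant functor $X$ has finitely generated values and vanishes for $|T|>w$. So it has a resolution by finite sums of the functors $\bZ[\Hom(-,[n])]$ with $n\le w$. Thus $(\rL\Theta^wC)(\varnothing)$ is computed by a double complex whose columns are finite sums of the complexes $C([n])$. After a uniform truncation of the given complexes, each total degree involves only finitely many columns.
\end{proof}

\subsection{The \v Cech complex}\label{ss:cech}

For a free complex $F$ and $w\ge0$, let $\Gamma^wF$ be the total complex of
\[
\Theta^wF\to\bigoplus_{|I|=1}\Theta_I^wF\to\bigoplus_{|I|=2}\Theta_I^wF\to\cdots\to\Theta^w_{[d]}F,
\]
with the columns in homological degrees $0,-1,\dots,-d$. Let $\Cech^wF$ be the total complex of the last $d$ columns, placed in degrees $0,\dots,1-d$. These are free complexes, both constructions preserve homotopies, and there is a natural exact triangle
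\[
\Gamma^wF\to\Theta^wF\to\Cech^wF\to.
\]
Note that $\Theta^0F=F$.

\begin{lemma}\label{lem:gamma}
Suppose $t_j(F)\le c_j$ for all $j$, with the $c_j$ weakly increasing. Then $\Gamma^wF$ is quasi-isomorphic to a free complex whose $j$th term is generated in degree $\le c_{j+d}-d-w$. In particular, $\rH_j(\Gamma^wF)=0$ for $w>c_{j+d}-d$, and $\reg(\Gamma^0F)\le\reg(F)$.
\end{lemma}

\begin{proof}
We may assume that $F_j$ is generated in degree $\le c_j$. The extended \v Cech complex of $R$ has cohomology only in its last position. This cohomology $Q$ is a free abelian group concentrated in degrees $\le-d$. By \eqref{eq:theta}, $\Gamma^wF$ is therefore quasi-isomorphic to a complex whose $j$th term is obtained from $F_{j+d}$ by replacing each $P_T$ with $\bigoplus_{J\subset T}Q_{w-|J|}\otimes P_{T\setminus J}$. Only the $J$ with $|J|\ge w+d$ contribute.
\end{proof}

Define the {\bf local regularity} of a complex $F$ to be $\rho(F)=\max_i\reg(\Sigma_i^\infty F)$.

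\begin{lemma}\label{lem:cech}
Let $F$ be a free complex.
\begin{enumerate}[\rm (a)]
\item We have $\reg(\Cech^0F)\le\rho(F)+d-1$.
\item We have $\rho(\Gamma^0F)\le\rho(F)$.
\item For $I\ne\varnothing$, the map $\Theta_I^w\Gamma^0F\to\Theta_I^wF$ is null-homotopic.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $i\in I$, Lemma~\ref{lem:retract} and tameness give $\reg(\Theta_I^0F)\le\reg(\Sigma_i^\infty F)$. The column indexed by $I$ is shifted down by $|I|-1\le d-1$.

(b) We have $\Sigma_i^\infty\Gamma^0F\cong\Gamma^0\Sigma_i^\infty F$, so Lemma~\ref{lem:gamma} applies.

(c) Pick $i\in I$. The map $F\to\Theta^0_{\{i\}}F$ factors through $\Cech^0F$, so its composite with $\Gamma^0F\to F$ is null-homotopic. Now apply $\Theta_I^w$ and use the left inverse from Lemma~\ref{lem:retract}.
\end{proof}

\begin{lemma}\label{lem:glp}
\leavevmode
\begin{enumerate}[\rm (a)]
\item If every $\rH_q(C)$ has finite degree, then $\rH_j(\rL\Theta^wC)=0$ for $w>\tau_{j+d}(C)-d$.
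\item If $N$ is a module, then $(\rL_p\Theta^wN)(S)=0$ whenever $w+|S|>\deg(N)+p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Represent $C$ by a free complex $F$. Each $\Sigma_i^\infty F$ is an acyclic free complex, and so is contractible. By Lemma~\ref{lem:retract}, $\Cech^wF$ is acyclic. Thus $\Theta^wF$ is quasi-isomorphic to $\Gamma^wF$, and Lemma~\ref{lem:gamma} applies.

(b) The module $\Sigma^{|S|}N$ has degree at most $\deg(N)-|S|$. Apply (a) to it, using \eqref{eq:deg}, and evaluate at $\varnothing$.
\end{proof}

\section{Approximation by torsion complexes}\label{sec:approx}

In this section we replace a module of finite local regularity by a complex that has the same Tor groups in high degrees, and that satisfies a version of Lemma~\ref{lem:glp}(a). It serves as a substitute for the derived local cohomology of \cite{SS1}.

\subsection{The approximation theorem}

\begin{theorem}\label{thm:approx}
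Let $M$ be a module, and let $\sigma\ge\rho(M)+d$ be a nonnegative integer. There is a morphism $C\to M$ in the derived category with the following properties.
\begin{enumerate}[\rm (a)]
\item The map $\Tor_j(C)(S)\to\Tor_j(M)(S)$ is an isomorphism for $|S|>\sigma+j$.
\item We have $\rH_j(C)=0$ for $j<-\sigma$.
\item We have $\rH_j(\rL\Theta^wC)=0$ for $w>\max(\sigma+j,\ \tau_{j+d}(M)-d)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $F^0$ be a free resolution of $M$, and put $F^{k+1}=\Gamma^0F^k$. This gives a tower $\cdots\to F^1\to F^0$. The cone of $F^{k+1}\to F^k$ is homotopy equivalent to $\Cech^0F^k$, which has regularity at most $\sigma-1$ by Lemma~\ref{lem:cech}(a,b). Therefore
\[
\Tor_j(F^{k+1})(S)\to\Tor_j(F^k)(S)
\]
is surjective for $|S|>\sigma+j-1$ and bijective for $|S|>\sigma+j$. For $j<-\sigma$ it follows that $\Tor_j(F^k)=\Tor_j(M)=0$, and hence that $\rH_j(F^k)=0$.

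Let $C$ be the homotopy limit of the tower, that is, the fiber of the map $1-\mathrm{shift}$ on $\prod_kF^k$. Its homology is bounded below. Since Tor commutes with products, there are Milnor sequences
\[
0\to{\varprojlim}^1\Tor_{j+1}(F^k)\to\Tor_j(C)\to\varprojlim\Tor_j(F^k)\to0.
\]
In degrees greater than $\sigma+j$, the tower on the right is constant, and the tower on the left has surjective transition maps. This proves (a), and (b) follows from (a).

By Lemma~\ref{lem:prod}, $\rL\Theta^wC$ is the homotopy limit of the complexes $\Theta^wF^k$. For $I\ne\varnothing$, the tower $\Theta_I^wF^k$ has null-homotopic transition maps by Lemma~\ref{lem:cech}(c), so its homotopy limit is zero. The tower $\Cech^wF^k$ has a finite filtration by shifts of these towers, so its homotopy limit is also zero. Hence $\rL\Theta^wC$ is the homotopy limit of the $\Gamma^wF^k$.

The cone of $\Gamma^wF^{k+1}\to\Gamma^wF^k$ is $\Gamma^w\Cech^0F^k$. Lemma~\ref{lem:gamma}, with $c_j=\sigma-1+j$, shows that its $j$th homology vanishes for $w>\sigma-1+j$. So for $w>\sigma+j$ the tower $\rH_j(\Gamma^wF^k)$ is constant, and the tower $\rH_{j+1}(\Gamma^wF^k)$ has surjective transition maps. The Milnor sequence now gives $\rH_j(\rL\Theta^wC)=\rH_j(\Gamma^wF^0)$. By Lemma~\ref{lem:gamma}, this vanishes for $w>\tau_{j+d}(M)-d$.
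\end{proof}

\section{The regularity bound}\label{sec:main}

The main theorem is stated in \S\ref{ss:main}. In \S\ref{ss:symgp} we give two criteria for a representation of $S_n$ to vanish, and in \S\ref{ss:steps} we turn each into a bound on the homology of a complex. The proof is completed in \S\ref{ss:proof}.

\subsection{The main theorem}\label{ss:main}

Put $\gamma_0=1$ and $\gamma_d=3(d+1)(2d+1)\,d^d\,\gamma_{d-1}$.

\begin{theorem}\label{thm:main}
Let $M$ be an $\FI_d$-module over any commutative ring, and let $c\ge1$ be an integer such that $t_i(M)\le c$ for $0\le i\le d$. Then $\reg(M)\le\gamma_dc$.
\end{theorem}

\begin{corollary}\label{cor:finite}
A finitely generated $\FI_d$-module over a noetherian ring has finite regularity.
\end{corollary}

\begin{proof}
Over a noetherian ring, submodules of finitely generated $\FI_d$-modules are finitely generated \cite[\S7.1]{SS4}. Hence $t_i(M)<\infty$ for every $i$.
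\end{proof}

\subsection{Two lemmas on symmetric groups}\label{ss:symgp}

We use the following facts from \cite[\S\S4, 11]{Ja}. Let $t$ be a tableau of shape $\lambda$, with signed column sum $\epsilon_t\in\bZ[S_n]$ and polytabloid $e_t$. The element $\epsilon_t$ kills the Young permutation module $M^\mu$ unless $\lambda$ dominates $\mu$. On $M^\lambda$ it acts by $u\mapsto\langle u,e_t\rangle e_t$. Over a field, every simple module is self-dual and has the form $D^\lambda=S^\lambda/(S^\lambda\cap(S^\lambda)^\perp)$, where $S^\lambda\subset M^\lambda$ is generated by $e_t$. It follows that if $D^\lambda\ne0$, then $e_t$ has nonzero image in $D^\lambda$ and $\epsilon_tD^\lambda\ne0$.

\begin{lemma}\label{lem:pigeon}
Let $w\le n$, and let $H$ be a $\bZ[S_n]$-module that is generated by $H^{S_w}$. If $H_{S_w}=0$, then $H=0$.
\end{lemma}

\begin{proof}
The norm map of $S_w$ factors through $H_{S_w}$, so $w!$ kills $H^{S_w}$, and therefore kills $H$. If $H\ne0$, it thus has a simple quotient $D$, which is a vector space over some $\bF_p$. We have $D^{S_w}\ne0$ and $D_{S_w}=0$. This contradicts the self-duality of $D$.
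\end{proof}

Given $b$ and $h$ with $(b+1)h\le n$, choose $b+1$ disjoint ordered blocks of size $h$ in $[n]$. Let $G_h\cong S_{b+1}$ be the subgroup of $S_n$ that permutes these blocks, preserving their orders. It is well defined up to conjugacy.

\begin{lemma}\label{lem:blocks}
Let $P$ be a free module generated in degree $\le b$, where $b\ge1$, and let $n>b\binom{d+2}2$. If $H$ is a nonzero subquotient of the $\bZ[S_n]$-module $P([n])$, then $H_{G_h}\ne0$ for some $1\le h\le d$.
\end{lemma}

\begin{proof}
Note that $n\ge(b+1)d$, so these groups are defined. The module $P([n])$ is a sum of modules $M^\mu$ with $\mu_1+\cdots+\mu_d\ge n-b$. So it is killed by $\epsilon_t$ whenever $t$ has more than $b$ boxes below row $d$. These elements are fixed by $g\mapsto g^{-1}$, so they also kill $W=\Hom(H,\bQ/\bZ)$. Since $W^{G_h}=\Hom(H_{G_h},\bQ/\bZ)$, it suffices to find a nonzero invariant in $W$.

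Let $W_0\subset W$ be a nonzero cyclic submodule. Either $W_0$ contains a simple $\bF_p[S_n]$-module, or $W_0$ is torsion-free and $W_0\otimes\bQ$ contains a simple $\bQ[S_n]$-module. In both cases it suffices to find a nonzero invariant in this simple module $D^\lambda$.

Let $t$ have shape $\lambda$. Since $\epsilon_tD^\lambda\ne0$, there are at most $b$ boxes of $\lambda$ below row $d$. So the columns of height greater than $d$ contain at most $(d+1)b$ boxes. The other columns contain more than $b\binom{d+1}2$ boxes, so some height $h\le d$ occurs at least $b+1$ times. Permuting $b+1$ columns of this height fixes $e_t$. This gives the required invariant.
\end{proof}

\subsection{Bounding the homology of a complex}\label{ss:steps}

Fix a complex $C$, and put
\[
H_q=\rH_q(C),\qquad g_q=\deg(H_q),\qquad r_j=\sup_{q\le j}(g_q-q).
\]
For a right exact functor $G$, there is a spectral sequence $\rL_pG(H_q)\Rightarrow\rH_{p+q}(\rL G(C))$. It shows that
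\begin{equation}\label{eq:edge}
G(H_j)(S)=0\quad\text{if}\quad\rH_j(\rL G(C))(S)=0\ \text{ and }\ \rL_pG(H_{j-p+1})(S)=0\text{ for all }p\ge2.
\end{equation}

\begin{proposition}\label{prop:step}
If $\rH_j(\rL\Theta^wC)=0$ for some $w\ge1$, then
\[
r_j\le\max(t_j(C)-j,\ r_{j-1}+1)+d(w-1).
\]
\end{proposition}

\begin{proof}
Put $e=\max(t_j(C),\ r_{j-1}+j+1)$. We may assume $e<\infty$, and we must show that $g_j\le e+d(w-1)$. For $p\ge2$ we have $g_{j-p+1}+p\le e$. By \eqref{eq:deg} and \eqref{eq:edge} with $G=\Tor_0$, the module $H_j$ is generated in degree $\le e$. If $e<0$ then $H_j=0$, so assume $e\ge0$.

Let $n>e+d(w-1)$, so that $n\ge w$. By Lemma~\ref{lem:glp}(b) and \eqref{eq:edge} with $G=\Theta^w$ and $|S|=n-w$, we have $H_j([n])_{S_w}=0$. On the other hand, $H_j([n])$ is spanned by the images of morphisms $T\to[n]$ with $|T|\le e$. Such a morphism colors more than $d(w-1)$ points, so it gives $w$ of them the same color. Its image is therefore fixed by a conjugate of $S_w$. Lemma~\ref{lem:pigeon} now gives $H_j([n])=0$.
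\end{proof}

This proposition loses $d(w-1)$ in each homological degree. In our application, both $w$ and the number of degrees grow with $c$, so by itself it does not give a linear bound. The next result loses only a constant in each degree, and applies in all but boundedly many of them.

\begin{proposition}\label{prop:blockstep}
Suppose that every $H_q$ has finite degree, and that $\tau_d(C)\le b$, where $b\ge1$. Then for $j\le d-d^d$ we have
\[
g_j\le\max\Big(b\tbinom{d+2}2,\ \sup_{q<j}\big(g_q+d(j-q+1)\big)\Big).
\]
\end{proposition}

\begin{proof}
Let $n$ exceed the right side. By Lemma~\ref{lem:res}, $H_j$ is a subquotient of a free module generated in degree $\le b$. By Lemma~\ref{lem:blocks}, it suffices to show that $H_j([n])_{G_h}=0$ for all $h\le d$.

Put $a=n-(b+1)h$ and $D=d^h$. For an $\FI_d$-module $N$, define
\[
(\Phi N)(S)=N([a]\sqcup(S\times[h])).
\]
This is an $\FI_D$-module, since a block of size $h$ has $D$ colorings. The functor $\Phi$ is exact, and we claim that it is tame. As $\Sigma^a$ is tame, it is enough to check this for $a=0$. A morphism $T\to S\times[h]$ determines a partition $\pi$ of $T$, according to the blocks in which the points land. For each part of $\pi$, it determines an injection into $[h]$ and a coloring of the rest of that block. The remaining data is a morphism $\pi\to S$ in $\FI_D$. So $\Phi P_T$ is a sum of modules $P_\pi$ with $|\pi|\le|T|$, as claimed.

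Thus $\Phi C$ has homology of finite degree, and $\tau_d(\Phi C)\le b$. We now use the results of \S\ref{sec:shift} for $\FI_D$. Since $j+D\le d$, Lemma~\ref{lem:glp}(a) gives $\rH_j(\rL\Theta^{b+1}\Phi C)=0$. Let $p\ge2$ and $q=j-p+1$. We have $n>g_q+hp$, and so
\[
b+1>\frac{g_q-a}h+p\ge\deg(\Phi H_q)+p.
\]
Lemma~\ref{lem:glp}(b) gives $(\rL_p\Theta^{b+1}\Phi H_q)(\varnothing)=0$. By \eqref{eq:edge}, the group $(\Theta^{b+1}\Phi H_j)(\varnothing)=H_j([n])_{G_h}$ vanishes.
\end{proof}

\subsection{Proof of the main theorem}\label{ss:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $d$. For $d=0$ the functor $\Tor_0$ is the identity, so $\reg(M)=t_0(M)$. Let $d\ge1$. By Proposition~\ref{prop:local} and the inductive hypothesis, $\rho(M)\le\gamma_{d-1}c$. Put
\[
\sigma=\gamma_{d-1}c+d,\qquad b=\sigma+d,
\]
and let $C\to M$ be as in Theorem~\ref{thm:approx}. We use the notation of \S\ref{ss:steps} for this complex. Part (a) of that theorem gives $t_j(C)\le\max(t_j(M),\sigma+j)$. In particular $\tau_d(C)\le b$, and $t_j(C)-j\le b$ for $j\le0$. Part (c) gives $\rH_j(\rL\Theta^{b+1}C)=0$ for $j\le0$. So Proposition~\ref{prop:step} yields
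\begin{equation}\label{eq:rec}
r_j\le\max(b,\ r_{j-1}+1)+db\qquad(j\le0).
\end{equation}
Since $r_j=-\infty$ for $j<-\sigma$, we conclude that $r_0<\infty$.

As $M$ is a module, the map $C\to M$ factors through the truncation $C'$ of $C$ that retains the $H_q$ with $q\le0$. By \eqref{eq:deg}, we have $\reg(C')\le r_0$. The map $\Tor_j(C)\to\Tor_j(M)$ is surjective in degrees greater than $\sigma+j$, and it factors through $\Tor_j(C')$. Therefore
\begin{equation}\label{eq:regM}
\reg(M)\le\max(\sigma,r_0).
\end{equation}
In particular, $\reg(M)<\infty$. It remains to improve the estimate for $r_0$.

We now know that $\tau_j(M)<\infty$ for all $j$. So for every $j$ we have $t_j(C)<\infty$, and $\rH_j(\rL\Theta^wC)=0$ for large $w$ by Theorem~\ref{thm:approx}(c). By Proposition~\ref{prop:step} and induction on $j$, every $H_j$ has finite degree. Thus Proposition~\ref{prop:blockstep} applies. Put $j_0=d-d^d\le0$. Since $j-q+1\le2(j-q)$ for $q<j$, induction on $j$ gives
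\[
g_j\le b\tbinom{d+2}2+2d(j+\sigma)\qquad(-\sigma\le j\le j_0).
\]
Hence $r_{j_0}\le b\big(\binom{d+2}2+2d+1\big)$. Applying \eqref{eq:rec} in the remaining $d^d-d$ degrees, we obtain
\[
r_0\le b\Big(\tbinom{d+2}2+2d+1+(d+1)(d^d-d)\Big)\le3(d+1)d^d\,b.
\]
Finally, $\sigma\le b\le(2d+1)\gamma_{d-1}c$, and so \eqref{eq:regM} gives $\reg(M)\le\gamma_dc$.
\end{proof}

\part{Sharp bounds}

\section{Characteristic zero}\label{sec:char0}

In characteristic zero, we can bound each row of the partitions in a resolution separately. The first row is controlled by $t_0,\dots,t_d$, and each later row requires one term fewer. We state the results in \S\ref{ss:rows} and prove them in \S\ref{ss:en}, using a complex of Eagon--Northcott type.

\subsection{Row bounds}\label{ss:rows}

Let $\bk=\bQ$. Schur--Weyl duality identifies $\FI_d$-modules with modules over $A(V)=\Sym(E\otimes V)$ in the category of polynomial functors of $V$ \cite[Proposition~7.2.5]{SS4}. The Koszul complex becomes $M\otimes\lw{\bullet}(E\otimes V)$. Every module has a minimal resolution $F$, with $F_j=A\otimes\Tor_j(M)$.

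A partition $\lambda$ {\bf occurs} in a polynomial functor if the Schur functor $\bS_\lambda$ is a summand. The {\bf socle} of $M$ is the submodule killed by $E\otimes V$. The {\bf torsion submodule} $M_{\rm tors}$ is the sum of the submodules of finite degree. Throughout this section we assume $\tau_d(M)<\infty$, and write $t_i$ and $\tau_i$ for $t_i(M)$ and $\tau_i(M)$.

\begin{theorem}\label{thm:char0}
For an $\FI_d$-module $M$ over a $\bQ$-algebra, we have
\[
\reg(M)\le t_0+\sum_{i=1}^d\tau_i+\binom d2,\qquad
\deg(M_{\rm tors})\le t_0+\sum_{i=1}^d(t_i-i).
\]
\end{theorem}

We deduce this from the following finer statement.

\begin{proposition}\label{prop:rows}
Let $1\le i\le d$.
\begin{enumerate}[\rm (a)]
\item If $\kappa$ occurs in $\Tor_j(M)$ for some $j$, then $\kappa_{d+1-i}\le\tau_i+d-i$.
\item If $\mu$ occurs in the socle of $M$, then $\mu_{d+1-i}\le t_i-i$.
\end{enumerate}
\end{proposition}

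\begin{proof}[Proof of Theorem~\ref{thm:char0}]
Any $\mu$ occurring in $M$ occurs in $\Sym(V)^{\otimes d}\otimes\bS_\nu$ for some $\nu$ with $|\nu|\le t_0$. By Pieri's formula $\mu_{d+q}\le\nu_q$ for all $q$, so $\mu$ has at most $t_0$ boxes below row $d$.

Suppose $\kappa$ occurs in $\Tor_j(M)$. Then it occurs in $M\otimes\lw{j}(E\otimes V)$, so it contains a partition $\mu$ that occurs in $M$ and has size $|\kappa|-j$. The first $d$ rows of $\mu$ are bounded by Proposition~\ref{prop:rows}(a), and summing gives the first inequality. The top piece of a nonzero submodule of finite degree lies in the socle, so Proposition~\ref{prop:rows}(b) gives the second inequality in the same way.
\end{proof}

\subsection{Proof of the row bounds}\label{ss:en}

Fix $i$, put $m=d+1-i$, and let $U$ be a vector space of dimension $m$. For a rational representation $W$ of $\GL(U)$, let $\ell(W)$ be the supremum of the last entries $\alpha_m$ of the highest weights $\alpha$ in $W$. A highest weight of $\bS_\alpha(U)\otimes W'$ is the sum of $\alpha$ and a weight of $W'$. Therefore
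\begin{equation}\label{eq:last}
\ell(W\otimes W')\le\ell(W)+a\quad\text{if every weight of $W'$ has all entries $\le a$.}
\end{equation}

The complex in the next lemma is classical \cite[\S A2.6]{Ei}. We use its geometric construction, as in \cite{We}.

\begin{lemma}\label{lem:en}
There is a $\GL(U)$-equivariant complex of $A(U)$-modules with terms
\[
B_p=A(U)\otimes\lw{p}E\otimes\Sym^{i-p}(U^*)\qquad(0\le p\le i),
\]
whose differentials have entries in $E\otimes U$, and which resolves a module $N$ with $\ell(N)=-i$.
\end{lemma}

\begin{proof}
Let $L\subset U$ be the tautological line bundle on the projective space of lines in $U$. The Koszul complex $A(U)\otimes\lw{\bullet}(E\otimes L)$ resolves $\Sym(E\otimes U/L)$. Twist it by $L^{-i}$. For $p\le i$, the bundle $L^{p-i}$ has sections $\Sym^{i-p}(U^*)$ and no higher cohomology. For $i<p\le d$ it has no cohomology, as $0<p-i<m$. Taking sections, we obtain a complex $B$ with the stated terms that computes the cohomology of
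\[
\Sym(E\otimes U/L)\otimes L^{-i}=\bigoplus_\beta\bS_\beta(E)\otimes\bS_\beta(U/L)\otimes L^{-i}.
\]
Here $\beta$ runs over partitions with $m-1$ parts, zero parts allowed. Each weight $(\beta,-i)$ is dominant. By the Borel--Weil--Bott theorem, the only cohomology is $\rH^0=\bigoplus_\beta\bS_\beta(E)\otimes\bS_{(\beta,-i)}(U)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rows}]
Let $V'$ be a finite dimensional vector space, and put $V=U\oplus V'$ and $T_j=\Tor_j(M)(V)$. Consider the complex of $A(V)$-modules
\[
D=B\otimes_{A(U)}M(V),
\]
which is concentrated in degrees $0,\dots,i$. Since $F(V)$ is a free resolution of $M(V)$ over $A(U)$, the complex $D$ is quasi-isomorphic to $N\otimes_{A(U)}F(V)$. The $j$th term of the latter is $N\otimes A(V')\otimes T_j$. The weights of $T_j$ have entries at most $t_j$, so \eqref{eq:last} gives
\begin{equation}\label{eq:HD}
\ell(\rH_j(D))\le t_j-i.
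\end{equation}
As $\rH_j(D)=0$ for $j>i$, all of the homology of $D$ satisfies $\ell\le\tau_i-i$.

We will use the fact that for any partition $\lambda$ and $\dim V'$ large, the restriction of $\bS_\lambda(V)$ to $\GL(U)$ contains $\bS_{(\lambda_1,\dots,\lambda_m)}(U)$.

(a) The complex $D$ is also quasi-isomorphic to $B\otimes_{A(U)}F(V)$, which is a minimal complex of free $A(V)$-modules. Hence $\lw{i}E\otimes T_j$ is a summand of $\Tor^{A(V)}_{i+j}(D,\bQ)$. By the Koszul resolution of $\bQ$, every constituent of this Tor group occurs in $\rH_\bullet(D)\otimes\lw{\bullet}(E\otimes V)$. The weights of $\GL(U)$ on the exterior algebra have entries at most $d$. So $\ell(T_j)\le\tau_i-i+d$ by \eqref{eq:last}, which gives $\kappa_m\le\tau_i+d-i$.

(b) The group $\rH_i(D)$ is the kernel of the differential on $\lw{i}E\otimes M(V)$. This differential has entries in $E\otimes U$, so the kernel contains the tensor product of $\lw{i}E$ with the socle. By \eqref{eq:HD}, we get $\mu_m\le t_i-i$.
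\end{proof}

\section{Examples}\label{sec:ex}

We show in \S\ref{ss:terms} that $t_d$ is needed in Theorem~\ref{thm:main}, and in \S\ref{ss:sharp} that the coefficients in Theorem~\ref{thm:char0} are sharp. In characteristic zero, all of these examples are torsion injective modules of the kind studied in \cite{SS1,SS2}.

\subsection{The number of terms}\label{ss:terms}

\begin{proposition}\label{prop:terms}
Let $\bk$ be a field and let $a\ge0$. There is a module $M$ of finite length with $t_i(M)\le i$ for $i<d$ and $\reg(M)=a$.
\end{proposition}

\begin{proof}
For $d=1$, let $M$ be the quotient of $P_\varnothing$ by its part of degree greater than $a$. It has $t_0(M)=0$. For $d\ge2$, work on $\mathbf{P}^{d-1}$ with coordinates $x_1,\dots,x_d$, and put
\[
M(S)=\rH^{d-1}(\cO(|S|-a-d)).
\]
Bijections act trivially, and adding a point of color $i$ is multiplication by $x_i$.

Let $d\ge2$ and $|S|=n$, and consider the complex of sheaves $\cO(-a-d)\otimes[E\otimes\cO\to\cO(1)]^{\otimes n}$. It is quasi-isomorphic to a vector bundle placed in homological degree $n$. So its hypercohomology vanishes in cohomological degrees greater than $d-1-n$. The hypercohomology spectral sequence has two rows, $0$ and $d-1$, and row $d-1$ of the first page is the Koszul complex of $M$ at $S$. For $i<d$, no later differential enters or leaves the term $\Tor_i(M)(S)$. This term is thus a subquotient of the hypercohomology in degree $d-1-i$, and so it vanishes for $n>i$.

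For every $d$, the module $M$ has degree $a$, so $\reg(M)\le a$ by \eqref{eq:deg}. In the Koszul complex at $[n]$, the term in homological degree $n-a$ consists of cycles and has dimension $\binom na d^{n-a}$. The term in degree $n-a+1$ has dimension $\binom n{a-1}d^{n-a+2}$, which is smaller when $n$ is large. Hence $\reg(M)=a$.
\end{proof}

\subsection{The coefficients}\label{ss:sharp}

\begin{proposition}\label{prop:sharp}
Let $\bk=\bQ$, and let $a_0,\dots,a_d$ be nonnegative integers such that $a_i\ge a_0+\cdots+a_{i-1}$ for all $i$. There is a module $M$ of finite length with $t_i(M)=a_i+i$ for $0\le i\le d$, and with
\[
\reg(M)=\deg(M)=a_0+\cdots+a_d.
\]
\end{proposition}

\begin{proof}
Put $\lambda=(a_d,\dots,a_0)$ and $M(V)=\bS_\lambda(E^*\oplus V)$. We let $E\otimes V=\Hom(E^*,V)$ act as an abelian subalgebra of $\mathfrak{gl}(E^*\oplus V)$. Then $M$ is an $A$-module of degree $|\lambda|$, and $\Tor_i(M)$ is the Lie algebra homology $\rH_i(E\otimes V;M)$.

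By Kostant's theorem \cite{Ko}, the partitions $\kappa$ occurring in this homology are indexed by the partitions $\nu$ of $i$ with $\nu_1\le d$, and are given by $\kappa_q=\lambda_{d+q-\nu_q}+\nu_q$. Thus
\[
|\kappa|-i=\sum_{q\ge1}\lambda_{d+q-\nu_q},
\]
and the indices in this sum are strictly increasing. Suppose $i\le d$. For $\nu=(i)$ the sum is $a_i$. For any other $\nu$, it is at most $a_{i-1}+\cdots+a_0\le a_i$. So $t_i(M)=a_i+i$. For $\nu=(d^{d+1})$ the sum is $|\lambda|$, and together with \eqref{eq:deg} this gives $\reg(M)=|\lambda|$.
\end{proof}

\begin{remark}
For these modules, the second inequality of Theorem~\ref{thm:char0} is an equality, and the two sides of the first differ by exactly $d^2$. Each $a_i$ can be taken arbitrarily large. So no one of the coefficients of $t_0,\tau_1,\dots,\tau_d$ in the first inequality can be lowered while the others are kept, whatever additive constant depending on $d$ is allowed.
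\end{remark}

The proofs in \S\ref{sec:char0} use semisimplicity throughout, and we have not been able to reach the same coefficients by the methods of Part~1.

\begin{question}\label{ques}
Is there a constant $c_d$ such that $\reg(M)\le t_0(M)+\tau_1(M)+\cdots+\tau_d(M)+c_d$ for every $\FI_d$-module $M$ over $\bZ$?
\end{question}

\end{document}
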